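\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\poly}{poly}

\title{Tight Bounds for Distributed Clustering in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the communication complexity of metric $k$-median and $k$-means in the coordinator model. The data is spread over $s$ sites, and a point takes $B$ bits to write down. Known protocols for general metrics use $skB$ bits. The factor $B$ was recently removed from this term in Euclidean space by means of dimension reduction (Cohen-Addad, Wang, Woodruff and Zhou, 2026).

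We show that for $k$-median no geometric structure is needed. In every metric, a $(2+\eps)$-approximation with constant $\eps$ costs $\tO(sk+kB)$ bits, and a $(1+\eps)$-coreset costs $\tO(sk+kB^2/\eps^2)$ bits. Both bounds are optimal, the second even if only an approximate solution is required. The ratio $2$ is a sharp threshold: any smaller constant requires $\Omega(kB^2)$ bits, already for two sites with unlimited interaction. For $k$-means the answer has a different shape. It is $\tilde\Theta(sk+kB\sqrt s)$ for constant ratios above $4$, and $\tilde\Theta(sk+kB^2/\eps^2+kB^{3/2}\sqrt s/\eps)$ for ratio $1+\eps$. Our protocols use private coins and polylogarithmically many rounds.
\end{abstract}

\section{Introduction}
Clustering asks for a few representatives that are close to most of a dataset. In metric $(k,z)$-clustering we are given a multiset $X$ of $n$ points of a metric space $(M,\dist)$, and we seek a set $Q\subseteq M$ of at most $k$ centers that minimizes
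\[
\cost(X,Q)=\sum_{x\in X}\dist(x,Q)^z .
\]
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. The points need not be vectors. They may be strings under edit distance, histograms under earth mover's distance, or vertices of a network.

When $X$ is divided among $s$ sites, the main cost is communication. The standard protocol has each site cluster its own data and send $k$ weighted centers to a coordinator~\cite{GMMMO03,BEL13,GLZ17}. If a point takes $B$ bits, this costs about $skB$ bits. Chen, Sun, Woodruff and Zhang~\cite{CSWZ16} proved a lower bound of $\Omega(sk)$, and writing down the answer takes $\Omega(kB)$. These bounds agree when points are short. In general they leave a gap of $\min(s,B)$.

Cohen-Addad, Wang, Woodruff and Zhou~\cite{CWWZ26} closed this gap for Euclidean distance on $[\Delta]^d$. They compute a $(1+\eps)$-coreset with $\tO(sk+dk\log(n\Delta)+dk/\min(\eps^4,\eps^{2+z}))$ bits, so the number of sites does not multiply the length of a point. Their protocol compares points through a Johnson--Lindenstrauss projection. General metrics have no such tool. In $\ell_\infty^d$, for example, two parties need $\Omega(d/D^2)$ bits to approximate a single distance within a factor $D$~\cite{BJKS04}. This raises two questions. Is the saving special to metrics in which distances are cheap to estimate? And must an interactive protocol pay for a whole coreset when only $k$ centers are wanted?

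\subsection{Our Contributions}
We answer both questions by giving matching upper and lower bounds for general metrics. All the bounds are values of one function,
\[
F_z(t)=sk+kB\left(t+t^{1/z}s^{1-1/z}\right).
\]
Here $t$ should be read as the number of samples needed per cluster. Throughout, $z\ge1$ is a constant, $|M|\le 2^B$, and nonzero distances lie in $[1,\Delta]$. The notations $\tO$, $\tilde\Omega$ and $\tilde\Theta$ hide factors polylogarithmic in $s$, $k$, $B$, $1/\eps$ and $\log(n\Delta)$.

\begin{theorem}[Protocols for every metric]\label{thm:upper}
For every metric $M$ and every $\eps\in(0,1)$, there are private-coin protocols with $\tO(1)$ rounds in which, with probability at least $0.9$, the coordinator obtains
\begin{enumerate}
\item[(a)] a $(2^z+\eps)$-approximate solution, using $\tO(F_z(\eps^{-z-1}))$ bits;
\item[(b)] a $(1+\eps)$-coreset of input points, using $\tO(F_z(B\eps^{-\max(2,z)}))$ bits.
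\end{enumerate}
\end{theorem}

\begin{theorem}[Matching lower bounds]\label{thm:lower}
Fix $z\ge1$ and $\alpha>1$. There is $\xi>0$ such that the following holds whenever $B\ge1/\xi$ and $2\le s,k\le2^{\xi B}$. In the worst case over metrics and inputs,
\begin{enumerate}
\item[(a)] an $\alpha$-approximate solution requires $\tilde\Omega(F_z(1))$ bits;
\item[(b)] if $\alpha<2^z$, an $\alpha$-approximate solution requires $\Omega(kB^2)$ bits;
\item[(c)] if $2^{-\xi B}\le\eps\le\xi$, a $(1+\eps)$-approximate solution requires $\tilde\Omega(F_z(B/\eps^2))$ bits.
\end{enumerate}
These bounds allow public coins, any number of rounds, and error probability $1/3$. The hard instances have $n,\Delta\le\poly(s,k,B,1/\eps)$.
\end{theorem}

\begin{figure}[!htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}\hline
Problem & Ratio & Earlier upper bound & This work ($\tilde\Theta$)\\\hline\hline
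$k$-median & constant above $2$ & $skB$ & $sk+kB$\\
 & constant in $(1,2)$ & $skB+kB^2$ & $sk+kB^2$\\
 & $1+\eps$ & $skB+kB^2/\eps^2$ & $sk+kB^2/\eps^2$\\\hline
$k$-means & constant above $4$ & $skB$ & $sk+kB\sqrt s$\\
 & $1+\eps$ & $skB+kB^2/\eps^2$ & $sk+kB^2/\eps^2+kB^{3/2}\sqrt s/\eps$\\\hline
$(k,z)$ & constant above $2^z$ & $skB$ & $sk+kBs^{1-1/z}$\\\hline
\end{tabular}
\caption{Bits of communication in general metrics, without logarithmic factors. The earlier bound $skB$ is for a sufficiently large constant ratio~\cite{GMMMO03,GLZ17}. The other earlier bounds come from the sampling scheme of~\cite{BEL13} with the coreset sizes of~\cite{FL11,CSS21}. The rows for $1+\eps$ apply to both solutions and coresets.}
\label{fig:table}
\end{figure}

\paragraph{Constant-factor approximation.}
Figure~\ref{fig:table} lists the main cases. For $k$-median, the cost is the length of the answer plus $\tO(k)$ bits per site. Taking $B=d\log\Delta$ gives the bound that~\cite{CWWZ26} obtain for constant accuracy, now for any distance function on $[\Delta]^d$. For $z>1$ that bound is false in general, and the length of a point is multiplied by $s^{1-1/z}$.

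\paragraph{$(1+\eps)$-approximation.}
A coreset in a general metric has about $kB/\eps^2$ points of $B$ bits each. We show that $\Omega(kB^2/\eps^2)$ bits are needed even to find $k$ good centers, and even with two sites. This part of the lower bound therefore also holds in the blackboard model.

\paragraph{Scope.}
As usual in communication complexity, the metric is known to all parties and local computation is free. Our protocols enumerate balls of $M$, which can take time exponential in $B$. We do not improve the Euclidean coreset bound of~\cite{CWWZ26}. For $z>2$, the dependence on $\eps$ in Theorems~\ref{thm:upper}(b) and~\ref{thm:lower}(c) does not match.

\section{Preliminaries}
In the coordinator model, site $i$ holds $X_i$, and $X$ is the multiset union of the $X_i$. Each site talks only to the coordinator, who has no input and produces the output. A site's messages depend on its input, the coins, and the transcript $\Pi_i$ of its own channel. We write $\Pi$ for the full transcript and count bits in the worst case. At the price of a constant factor and $O(s)$ further bits, the possible values of each $\Pi_i$ are prefix-free. We assume this, so $H(\Pi_i)\le\E|\Pi_i|$.

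Let $\OPT$ be the optimal cost. Every cost is either $0$ or at least $1$. A \emph{$(1+\eps)$-coreset} is a weighted set whose cost is $(1\pm\eps)\cost(X,Q)$ for every set $Q$ of at most $k$ centers. Balls are closed. We write $\TV$ for total variation distance and $h^2(P,P')=\frac12\|\sqrt P-\sqrt{P'}\|_2^2$ for squared Hellinger distance, so that $\TV\le\sqrt2\,h$.

\begin{fact}[\cite{BJKS04}]\label{fact:hell}
(i) If $b$ is a fair bit and $\Pi$ has law $P_b$ given $b$, then $I(b;\Pi)\ge h^2(P_0,P_1)$.
(ii) If $\Pi_{u,v}$ is the law of the transcript of a two-party private-coin protocol on input $(u,v)$, then $h^2(\Pi_{u,v},\Pi_{v,v})\le2h^2(\Pi_{u,u},\Pi_{v,v})$.
\end{fact}

The next lemma is essentially in~\cite{CSWZ16}. We include the reduction because our protocols output centers and not a cost.

\begin{lemma}\label{lem:basic}
Let $k\le2^{B/2}$. In the uniform metric on $2^B$ points, any finite approximation ratio requires $\Omega(sk+kB)$ bits.
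\end{lemma}
\begin{proof}
If $X$ has at most $k$ distinct points, the output must contain all of them. Giving $k$ random points to one site shows that $\Omega(kB)$ bits are needed. Giving one random point to a random site shows that $\Omega(s)$ bits are needed. This settles the cases $k=O(1)$ and $s=O(\log k)$.

Otherwise we use the theorem of~\cite{BEOPV13}: for $s=\Omega(\log k)$, deciding whether $s$ subsets of $[k+1]$ have a common element takes $\Omega(sk)$ bits. Run the clustering protocol on the complements of the sets. Then pick an element of $[k+1]$ outside the output, and test with $O(s\log k)$ bits whether it is common. If a common element exists and the protocol succeeds, this test finds one.
\end{proof}

\section{Technical Overview}
\paragraph{Why earlier approaches do not suffice.}
Adaptive sampling and sensitivity sampling need the distance from every point to the current centers, up to a constant factor. Local clustering leaves $sk$ points. In a general metric each such estimate can cost $\Omega(B)$ bits, which leads back to $skB$. Embedding $M$ into $\ell_2$ makes the estimates cheap, but the distortion $\Theta(B)$ multiplies the number of samples by $B^z$.

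\paragraph{Spending precision where it matters.}
In every metric, distance at most $r/D$ can be told from distance more than $r$ with about $B/D$ bits. We prove this by combining region growing~\cite{LR99} with correlated sampling and hashing~\cite{Bro97,BR11}. As in priority and precision sampling~\cite{DLT07,AKO11}, each point draws a random threshold, and it is sampled when its distance exceeds the threshold. If $kt$ points are to be sampled, only about $ktD^z$ points come within a factor $D$ of their thresholds. Only these need a test with gap $D$. Testing with decreasing gaps therefore costs about
\[
\max_D\ \min(sk,ktD^z)\cdot\frac BD\ \le\ kB\,t^{1/z}s^{1-1/z}.
\]
Most points are dismissed after a very coarse test, so nobody learns their nearest centers or the cluster sizes. We replace that information by a function $\phi$, known to the coordinator, which bounds the density radii of Mettu and Plaxton~\cite{MP03} from above. We build $\phi$ by sampling and pruning~\cite{MP04,EIM11}, with tests that become sharper as the number of remaining points falls.

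\paragraph{Lower bounds for many sites.}
One site holds a hub, and every other site holds a perturbed copy of it. About $t$ of the copies lie at distance $R=(s/t)^{1/z}$, which is far enough to affect the cost. In a product of expanders, telling a near copy from a far one takes about $B/R$ bits of information per site. This step uses the Poincar\'e method of~\cite{AJP10} and a per-channel accounting as in~\cite{PVZ16}. For ratio $1+\eps$, the far points also cast noisy votes for a hidden center. A vote is of little use until the protocol knows that the voter is far.

\paragraph{Lower bounds for two sites.}
Each site holds about $B/\eps^2$ noisy observations of a hidden center. Neither site can identify the center alone, but together they can. The answer is easy to verify, so a bound on the size of rectangles does not suffice. We instead follow the protocol to the first moment at which the true center becomes noticeably more likely. This stopping idea comes from memory--sample lower bounds~\cite{Raz17}. For noisy parity learning it gave a memory bound of order $B^2/\eps$~\cite{GKLR21}, which was very recently improved~\cite{LPN26}. Our sites see all their samples at once and interact freely, so we need a new counting lemma about whole sample sets (Lemma~\ref{lem:count}).

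\section{Distributed Clustering Protocols in General Metrics}\label{sec:upper}
Let $\Lambda=\lceil C\log(2skB\log(2n\Delta)/\eps)\rceil$ for a large constant $C$. In this section, \emph{with high probability} means with probability $1-e^{-\Omega(\Lambda)}$. This is enough for union bounds over all points, rounds and tests below.

\subsection{Distance Probes}
\begin{lemma}\label{lem:probe}
Let $r>0$ and $D\ge4$. The holder of $x\in M$ can send a private-coin message of $O(B/D+\Lambda)$ bits, called an \emph{$(r,D)$-probe}, which the receiver can test against any $y\in M$. With probability $1-e^{-\Lambda}$, the test accepts if $\dist(x,y)\le r/D$ and rejects if $\dist(x,y)>r$.
\end{lemma}
\begin{proof}
First allow public coins, and let $\delta=e^{-\Lambda}/2$. Put $a=r/D$ and $J=\min(\lfloor D/4\rfloor,B)$. Since $|M|\le2^B$, some $g\in\{0,2a,\dots,2(J-1)a\}$ satisfies
\[
|\Ball(x,g+2a)|\le2^{B/J}\,|\Ball(x,g)|.
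\]
The coins give a random order of $M$. Let $w$ be the first point of $\Ball(x,g)$, and let $L=\lceil2^{B/J}\ln(1/\delta)\rceil$. The message consists of $g$ and a random hash of $w$ of length $\lceil\log_2(L/\delta)\rceil$. The receiver accepts if one of the first $L$ points of $\Ball(y,g+a)$ has this hash.

If $\dist(x,y)\le a$, then $\Ball(x,g)\subseteq\Ball(y,g+a)\subseteq\Ball(x,g+2a)$. So the first ball is at least a $2^{-B/J}$ fraction of the second, and $w$ is among the $L$ points with probability at least $1-\delta$. If $\dist(x,y)>r\ge2g+a$, then $w\notin\Ball(y,g+a)$. Acceptance then needs a hash collision, which has probability at most $\delta$.

Finally we apply Newman's argument~\cite{New91}. There are at most $2^{2B}$ pairs $(x,y)$. By Hoeffding's inequality, some fixed list of $O(B/\delta^2)$ coin strings has error at most $2\delta$ on every pair. The sender picks a random entry and includes its index.
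\end{proof}

From now on we assume that all tests give a correct answer.

\subsection{Constructing the Sampling Scores}
Each site first solves $(k,z)$-clustering optimally on its own data. Let $y(x)$ be the local center serving $x$. Let $Y$ be the collection of all local centers in use, each labeled by its site, so $|Y|\le sk$. Give $y\in Y$ the weight $w(y)\ge1$ equal to the number of points it serves. For an optimal global solution $Q^*$,
\begin{equation}\label{eq:local}
\sum_{x\in X}\dist(x,y(x))^z\le\OPT,\qquad \sum_{y\in Y}w(y)\dist(y,Q^*)^z\le2^z\OPT .
\end{equation}
The first inequality holds because each site could have used $Q^*$. The second follows from $(a+b)^z\le2^{z-1}(a^z+b^z)$.

Algorithm~\ref{alg:net} takes a guess $\tau$ for $\OPT/k$ and gives each $y\in Y$ a random radius $r_y$. For nonempty $S\subseteq Y$ define
\[
\phi_S(y)=\min_{c\in S}\max\bigl(r_c,\dist(y,c)\bigr).
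\]
We call $S$ a \emph{net} if $\phi_S(y)\le r_y$ for all $y\in Y$. To \emph{fetch} a point means to send all its $B$ bits to the coordinator.

\begin{algorithm}[!htb]
\caption{\textsc{Net}$(\tau)$}\label{alg:net}
\begin{algorithmic}[1]
\STATE For each $y\in Y$, its site draws a uniform $u_y\in(0,1)$. It lets $r_y$ be $(\tau u_y/w(y))^{1/z}$ rounded up to a power of two, and reports the exponent.
\STATE $U\gets Y$, $S\gets\emptyset$
\WHILE{$|U|\ge4\cdot8^zk\Lambda$}
\STATE Fetch $4k\Lambda$ independent uniform elements of $U$ and add them to $S$.
\STATE Let $D\ge4$ be the largest power of two with $4(2D)^zk\Lambda\le|U|$.
\STATE Get an $(r_y,D)$-probe of each $y\in U$. Remove $y$ from $U$ if the probe is accepted against some $c\in S$ with $r_c\le r_y$.
\STATE If more than half of $U$ remains, \textbf{fail}.
\ENDWHILE
\STATE Fetch the rest of $U$, add it to $S$, and \textbf{return} $S$.
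\end{algorithmic}
\end{algorithm}

All values of $\tau$ that we use lie between $1/k$ and $O(n\Delta^z)$. So with high probability each reported exponent takes $O(\Lambda)$ bits.

\begin{lemma}\label{lem:net}
Algorithm~\ref{alg:net} uses $\tO(F_z(1))$ bits and $O(\Lambda)$ rounds. With high probability:
\begin{enumerate}
\item[(i)] if $k\tau\ge2^z\OPT$, it does not fail;
\item[(ii)] if it does not fail, it returns a net $S$ with $|S|=O(k\Lambda^2)$ and $\sum_yw(y)\phi_S(y)^z=O(k\tau\Lambda^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(\Lambda)$ iterations. In each of them $|U|<4(4D)^zk\Lambda$, and hence $|U|/D=O(|U|^{1-1/z}(k\Lambda)^{1/z})=\tO(ks^{1-1/z})$. The iteration costs $O(k\Lambda(B+\Lambda)+|U|(B/D+\Lambda))=\tO(F_z(1))$ bits.

(i) Call $y$ \emph{$D$-far} if $\dist(y,Q^*)>r_y/(2D)$. This implies $u_y<(2D)^zw(y)\dist(y,Q^*)^z/\tau$. By \eqref{eq:local}, the expected number of $D$-far points is at most $(2D)^zk$. By a Chernoff bound, their number is at most $(2D)^zk\Lambda$ for each of the $O(\Lambda)$ possible values of $D$. So in every iteration at most $|U|/4$ points of $U$ are $D$-far.

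Group the other points of $U$ by their nearest center in $Q^*$, and sort each group by radius. With high probability, at most $|U|/(4k)$ points of a group precede its first newly fetched point $c$. (If there is no such $c$, we count the whole group.) Every point $y$ from $c$ onward has $r_c\le r_y$ and $\dist(y,c)\le(r_y+r_c)/(2D)\le r_y/D$, so it is removed. At most $|U|/2$ points remain.

(ii) A removed point has $\phi_S(y)\le r_y$, and so does every point of $S$. Hence $S$ is a net, of size at most some $K=O(k\Lambda^2)$.

Now fix any set $S\subseteq Y$ and condition on $(u_c)_{c\in S}$. This determines $\phi_S$. For $S$ to be a net, each $y\notin S$ must have $u_y\ge w(y)\phi_S(y)^z/(2^z\tau)$. This has probability at most
\[
\exp\Bigl(-\sum_{y\notin S}\frac{w(y)\phi_S(y)^z}{2^z\tau}\Bigr).
\]
There are at most $(sk+1)^K$ sets of size at most $K$. So with probability $1-e^{-\Lambda}$, the sum in the exponent is at most $K\ln(sk+1)+\Lambda$ for every net of that size. Each $y\in S$ contributes $w(y)\phi_S(y)^z\le w(y)r_y^z\le2^z\tau$.
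\end{proof}

The \emph{density radius} $\rho(y)$ of $y\in Y$ is the least $\rho>0$ with $\rho^z\,w(Y\cap\Ball(y,\rho))\ge\tau$.

\begin{lemma}\label{lem:guide}
With $\tO(F_z(1))$ bits and $O(\Lambda^2)$ rounds, the coordinator can obtain a value $\tau$ and nets $S_1,\dots,S_\Lambda$ from independent runs of \textsc{Net}$(\tau)$ with the following property. Let $\phi(y)$ be $\max_j\phi_{S_j}(y)$ rounded up to a power of two, and let
\[
\psi(x)=\max\bigl(\dist(x,y(x)),\,\phi(y(x))\bigr).
\]
Then with high probability, for a fixed $\kappa=O(\Lambda^4)$ with $\kappa\ge1$,
\begin{equation}\label{eq:guide}
k\tau=O(\max(1,\OPT)),\qquad \sum_{x\in X}\psi(x)^z\le\kappa k\tau,\qquad \rho(y)\le2\phi(y)\ \text{ for all }y\in Y.
\end{equation}
\end{lemma}
\begin{proof}
The sites report their local costs, rounded up by a factor at most $2$. Let $V\le2\OPT$ be the sum. We binary search for $k\tau$ among the powers of two between $\max(1,V)$ and $2^{z+2}n\Delta^z$. A trial consists of $\Lambda$ parallel runs, and it succeeds if none of them fails. After $O(\Lambda)$ trials we have a successful value that is either the smallest in the range or twice a failed value. Lemma~\ref{lem:net}(i) then gives the first bound. The second bound follows from $V\le k\tau$ and Lemma~\ref{lem:net}(ii).

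For the third, fix a trial and a point $y$, and put $a=\rho(y)/2$. By minimality of $\rho(y)$, we have $w(Y\cap\Ball(y,a))\le\tau/\rho(y)^z$. If $\phi_{S_j}(y)\le a$, then in run $j$ some $c\in Y\cap\Ball(y,a)$ has $u_c\le w(c)a^z/\tau$. By a union bound this has probability at most $a^z/\rho(y)^z\le1/2$. It happens in all $\Lambda$ runs with probability at most $2^{-\Lambda}$.
\end{proof}

\subsection{Coreset Construction}
Fix the outcome of Lemma~\ref{lem:guide}. A \emph{$t$-sample} contains each $x\in X$ independently with probability $p_x=\min(1,t\psi(x)^z/\tau)$, and gives it weight $1/p_x$. We use $1\le t\le\poly(B\Lambda/\eps)$. No party knows these probabilities, since the sites do not know $\phi$ and the coordinator does not know $Y$.

\begin{lemma}\label{lem:draw}
With probability $0.98$, the coordinator can obtain a $t$-sample, with its weights, using $\tO(F_z(t))$ bits and $O(\Lambda)$ rounds.
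\end{lemma}
\begin{proof}
The site of $x$ draws a uniform $v_x\in(0,1)$, and the sample is $\{x:v_x\le p_x\}$. For $y\in Y$ let $v_y=\min\{v_x:y(x)=y\}$. The site reports the largest power of two $h_y$ that is strictly below $(\tau v_y/t)^{1/z}$. With high probability this takes $O(\Lambda)$ bits. If $\phi(y)\le h_y$, then a point $x$ served by $y$ is sampled exactly when $v_x\le t\dist(x,y)^z/\tau$. The site can check this alone.

Initially all of $Y$ is active. Let $D$ run down through the powers of two, from the least one that is at least $\max(B,4)$ to $4$. At level $D$, each active $y$ sends an $(h_y,D)$-probe. It becomes inactive if, for every $j$, the probe is accepted against some $c\in S_j$ whose radius in run $j$ is at most $h_y$. An inactive point therefore has $\phi(y)\le h_y$.

A point that stays active after level $D$ has $\phi(y)>h_y/D$, and hence $v_y<t(2D\phi(y))^z/\tau$. This has probability at most $w(y)t(2D\phi(y))^z/\tau$. By \eqref{eq:guide}, the expected number of points that stay active is at most
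\[
\min\bigl(sk,\ \kappa kt(2D)^z\bigr)\le2D\,(sk)^{1-1/z}(\kappa kt)^{1/z}.
\]
The first level costs $O(sk\Lambda)$ bits. By the display, each later level costs $\tO(sk+kBt^{1/z}s^{1-1/z})$ bits in expectation.

After the last level, $O(\kappa kt)$ points are active in expectation. The coordinator fetches them and returns their values $\phi(y)$. Each site now knows which of its points are sampled, and it sends $x$ and $y(x)$ for each of them. From these the coordinator computes $p_x$. The expected sample size is at most $\kappa kt$. We abort if the total exceeds $100$ times our bound on its expectation.
\end{proof}

In the next proof we compare each point with a nearby center and apply concentration to the differences, following~\cite{FL11,CSS21}. These centers are used only in the analysis.

\begin{lemma}\label{lem:accuracy}
Let $\mathcal Q$ be a fixed family of nonempty sets of at most $k$ centers. Let $\eta=\eps/\kappa$, and suppose $t\ge C\eta^{-\max(2,z)}(\Lambda+\frac1k\ln|\mathcal Q|)$ for a large constant $C$. With high probability, a $t$-sample has cost $(1\pm O(\eps))\cost(X,Q)$ for every $Q\in\mathcal Q$.
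\end{lemma}
\begin{proof}
Scan $Y$ in order of increasing $\rho$. Make $y$ a \emph{leader} unless an earlier leader lies within distance $2\rho(y)$. The balls $\Ball(c,\rho(c))$ around the leaders are disjoint. If $y$ lies in one of these balls, assign it to that leader. Otherwise assign it to an earlier leader within distance $2\rho(y)$.

In both cases the leader $c$ of $y$ satisfies $\rho(c)\le2\rho(y)$ and $\dist(y,c)\le2\rho(y)$. Only the first case needs an argument. If $\rho(y)<\rho(c)/2$, then a leader chosen before $c$ lies within $2\rho(y)$ of $y$. It then lies within $2\rho(c)$ of $c$, which is impossible.

Let $c(x)$ be the leader of $y(x)$, and let $W_c$ be the number of points with $c(x)=c$. By \eqref{eq:guide},
\[
\dist(x,c(x))\le5\psi(x),\qquad W_{c(x)}\ge\frac{\tau}{\rho(c(x))^z}\ge\frac{\tau}{(4\psi(x))^z}.
\]
So $p_x\ge\min(1,t/(4^zW_{c(x)}))$. By a Chernoff bound, with high probability the sampled points of each leader $c$ have total weight $(1\pm\eta)W_c$.

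Fix $Q$ and let $Z=\cost(X,Q)$. If $Z=0$, the sample also has cost $0$. Otherwise $Z\ge\max(1,\OPT)$, so $k\tau=O(Z)$. Write
\[
\dist(x,Q)^z=L_x^z+\delta_x,\qquad L_x=\dist(c(x),Q).
\]
Then $|\delta_x|=O(\psi(x)(L_x+\psi(x))^{z-1})$ and $\sum_x(L_x+\psi(x))^z=O(\kappa Z)$. We bound the sampling error in three parts.

First, the leader weights are accurate, so the sample estimates $\sum_xL_x^z$ with error $O(\eta\kappa Z)=O(\eps Z)$.

Second, the points with $L_x>\psi(x)/\eta$ have $|\delta_x|=O(\eta L_x^z)$. Their values $|\delta_x|$ sum to $O(\eps Z)$, both in $X$ and in the weighted sample.

Third, consider the remaining points, and among them only those with $p_x<1$. For these, $1/p_x=O(Z/(kt\,\psi(x)^z))$ and $L_x+\psi(x)\le2\psi(x)/\eta$. Hence
\[
\frac{|\delta_x|}{p_x}=O\Bigl(\frac{Z}{kt\,\eta^{z-1}}\Bigr),\qquad
\sum_x\frac{\delta_x^2}{p_x}=O\Bigl(\frac Z{kt}\Bigr)\sum_x\Bigl(\frac{L_x+\psi(x)}{\psi(x)}\Bigr)^{z-2}(L_x+\psi(x))^z
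=O\Bigl(\frac{\kappa Z^2}{kt\,\eta^{\max(0,z-2)}}\Bigr).
\]
By Bernstein's inequality, the estimate of their sum $\sum\delta_x$ errs by more than $\eps Z$ with probability at most $2\exp(-\Omega(kt\eta^{\max(2,z)}))$. A union bound over $\mathcal Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to obtain error $O(\eps)$ and rescale $\eps$. For (b), apply Lemmas~\ref{lem:guide}, \ref{lem:draw} and~\ref{lem:accuracy} to the family of all center sets, which has at most $2^{kB}$ members.

For (a), draw a $t$-sample with $t=C\Lambda\eps^{-z-1}$, and let $P$ be its union with $S_1$. We show that $P$ contains a good solution. Let $K$ be an optimal cluster, with center $o$ and average cost $a_K^z$. By Markov's inequality, the set $K'=\{x\in K:\dist(x,o)\le(1+\eps)a_K\}$ has size at least $\eps|K|/2$.

If $\sum_{x\in K'}t\psi(x)^z/\tau\ge\Lambda$, the sample meets $K'$ with high probability. Otherwise some $x\in K'$ has $\psi(x)^z\le2\Lambda\tau/(\eps t|K|)$, and this point is within $2\psi(x)$ of $S_1$. In both cases $P$ has a point $q_K$ within distance $(1+\eps)a_K+e_K$ of $o$, where $|K|e_K^z=2^{z+1}\Lambda\tau/(\eps t)$. For large $C$ we have $\sum_K|K|e_K^z\le(\eps/2)^z\max(1,\OPT)$. Minkowski's inequality gives
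\[
\cost(X,\{q_K\}_K)^{1/z}\le(2+\eps)\OPT^{1/z}+\tfrac\eps2\max(1,\OPT)^{1/z}.
\]
So this cost is at most $(2^z+O(\eps))\OPT$. When $\OPT=0$ this holds because a cost below $1$ is $0$.

Now draw a second, independent sample. Apply Lemma~\ref{lem:accuracy} to the family of subsets of $P$ of size at most $k$, for which $\ln|\mathcal Q|=O(k\Lambda)$. This needs $t=\tO(\eps^{-\max(2,z)})$, which is $\tO(\eps^{-z-1})$. The coordinator outputs the subset with the least estimated cost.
\end{proof}

\section{Lower Bounds for Many Sites}\label{sec:many}
This section proves the term $kBt^{1/z}s^{1-1/z}$. We use sites $1,\dots,s$ and one extra site $0$; replacing $s$ by $s-1$ only changes constants. Let $k'=\lfloor k/2\rfloor$. Consider a protocol with $T$ bits of communication, and let $\omega$ denote all its coins.

\subsection{Hiding a Far Point}
\paragraph{The metric.}
Let $R$ and $A$ be positive integers. Let $H=\mathbb F_2^r$, where $r=\lceil C(R+\log A)\rceil$ for a large constant $C$. By Hoeffding's inequality there is a multiset $E\subseteq H$ of size $O(r)$ on which every nontrivial character has average at most $1/2$. Expanding in characters shows that, for every map $\Phi$ from $H$ to a Hilbert space and every $g\in H$,
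\begin{equation}\label{eq:poincare}
\E_u\|\Phi(u+g)-\Phi(u)\|^2\le4\,\E_{u,\,e\in E}\|\Phi(u+e)-\Phi(u)\|^2 .
\end{equation}
Let $|u|$ be the least number of elements of $E$ with sum $u$. At most $\sum_{i<2R}\binom{|E|}{i}\le2^{r/2}$ elements have $|u|<2R$. So we can greedily choose $g_1,\dots,g_A$ such that $0,g_1,\dots,g_A$ are pairwise at distance at least $2R$.

Let $L=\lfloor B/(4r)\rfloor$. A \emph{block} is a copy of $H^L$ with the distance $\min(2R,\max_\ell|x_\ell-x'_\ell|)$. The metric consists of $k'$ blocks at mutual distance $2R$. In each application we will show $T=\Omega(skL)$, which gives
\begin{equation}\label{eq:goal}
T=\tilde\Omega(skB/R)
\end{equation}
when $L\ge1$. If $L=0$, then \eqref{eq:goal} follows from Lemma~\ref{lem:basic}, since $A=O(s)$ in our applications.

\paragraph{The inputs.}
Site $0$ holds a uniformly random \emph{hub} $c_j$ in each block $j$. Each site $i\ge1$ holds one point in block $j$, equal to $c_j$ plus a noise vector. The noise coordinates are independent. Each is $0$ with probability $1/2$, and otherwise uniform in $E$. With probability $\pi\le1/2$, independently of everything else, the point is \emph{far}: a uniform coordinate $\ell$ of the noise is replaced by $g_a$ for a random label $a$. Otherwise the point is \emph{near}.

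The law of the label may depend on $i$ and on an auxiliary random variable $f_j$ that is independent of the hubs and coins. Given $\Theta=(c,f,\omega)$, all the points of sites $1,\dots,s$ are independent. Let $P^{ij}_\near$ be the law of $\Pi$ given $\Theta$ when the point of site $i$ in block $j$ is made near. Let $P^{ij}_{\ell,a}$ be the law when it is made far with coordinate $\ell$ and label $a$.

\begin{lemma}\label{lem:hide}
There are numbers $\beta_{ij}$, with average $\bar\beta\le16\sqrt{2T/(sk'L)}$, such that for all $i$, $j$ and $a$,
\[
\E_{\Theta,\ell}\,\TV(P^{ij}_\near,P^{ij}_{\ell,a})\le\beta_{ij}.
\]
\end{lemma}
\begin{proof}
Fix $i$, and let $x_j$ be its point in block $j$. View $\Pi_i$ as a two-party protocol between site $i$ (Alice) and everyone else (Bob). For each coordinate $(j,\ell)$ that is not replaced, generate $(x_{j\ell},c_{j\ell})$ as follows. Draw a uniform triple $(u,e,\text{side})\in H\times E\times\{\text{Alice},\text{Bob}\}$ and a fair bit $b_{j\ell}$. The chosen side gets $u+b_{j\ell}e$, and the other side gets $u$. This gives the correct joint law.

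Let $W$ consist of $f$, $\omega$, the status of each of Alice's points (near, or far with its coordinate and label), the hub values at her replaced coordinates, and all the triples. Given $W$, the bits are independent, and each affects one side only. The noise of the other sites is private randomness of Bob. Let $I_{ij\ell}=I(b_{j\ell};\Pi_i\mid W,\ x_j\text{ near})$. Since $x_j$ is near with probability at least $1/2$,
\begin{equation}\label{eq:sum}
\sum_{j,\ell}I_{ij\ell}\le2H(\Pi_i)\le2\,\E|\Pi_i|.
\end{equation}

Fix $(j,\ell)$ and condition on $x_j$ being near. Let $W'$ be $W$ without the triple of $(j,\ell)$. Each value of $W'$ defines a private-coin protocol with input $(x_{j\ell},c_{j\ell})\in H^2$. Call its transcript laws $\Pi_{u,v}$. The expectations below include $W'$. Fact~\ref{fact:hell}(i) gives
\[
\E\bigl[h^2(\Pi_{u,u},\Pi_{u+e,u})+h^2(\Pi_{u,u},\Pi_{u,u+e})\bigr]\le2I_{ij\ell}.
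\]
The triangle inequality through $\Pi_{u+e,u}$ then gives $\E\,h^2(\Pi_{u,u},\Pi_{u+e,u+e})\le4I_{ij\ell}$. Apply \eqref{eq:poincare} to $\Phi(u)=\sqrt{\Pi_{u,u}}$, and then Fact~\ref{fact:hell}(ii). For every $g\in H$ we get $\E\,h^2(\Pi_{u+g,u},\Pi_{u,u})\le32I_{ij\ell}$, and so
\[
\E\,\TV(\Pi_{u+g,u},\Pi_{u,u})\le8\sqrt{I_{ij\ell}}.
\]

The near experiment and the $(\ell,a)$ experiment differ only in the choice of $g$. So their laws of $(W',c_{j\ell},\Pi_i)$ are within total variation distance $16\sqrt{I_{ij\ell}}$. By the rectangle property, the law of Bob's private randomness given $(W',c_{j\ell},\Pi_i)$ does not depend on Alice's input. These data together determine $(\Theta,\Pi)$, so the same bound holds for the laws of $(\Theta,\Pi)$. Moreover, $\Theta$ has the same law in both experiments. Put $\beta_{ij}=\frac{16}L\sum_\ell\sqrt{I_{ij\ell}}$. The bound on $\bar\beta$ follows from \eqref{eq:sum}, from $\sum_i\E|\Pi_i|\le T$, and from Cauchy--Schwarz.
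\end{proof}

\subsection{Constant-Factor Approximation}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $\pi=1/(2s)$, $R=\lceil(24\alpha s)^{1/z}\rceil$ and $A=48$, with uniform labels. Call a far point in block $j$ with status $(\ell,a)$ \emph{found} if the output has a center $q$ in that block with $|q_\ell-c_{j\ell}-g_a|<R$. A far point that is not found costs at least $R^z$.

The number $Z$ of far points is binomial with mean $k'/2$. Given that one specified point is far, Markov's inequality gives $Z\le k'$ with probability at least $1/2$. Hence $\E[Z\mathbf 1_{Z\le k'}]\ge k'/4$. If $Z\le k'$, then the hubs and the far points form a solution of cost at most $sk'$. An $\alpha$-approximation then misses at most $\alpha sk'/R^z\le k'/24$ far points. The protocol succeeds with probability $2/3$ on each input, so the expected number of found points is at least $\frac23\cdot\frac{k'}4-\frac{k'}{24}=\frac{k'}8$.

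Let $n_j$ be the number of output centers in block $j$. For a given $\ell$, a center can satisfy the condition for at most one label. If the point of site $i$ in block $j$ is near, a fresh uniform pair $(\ell,a)$ is independent of the output. It therefore satisfies the condition with probability at most $2\E[n_j]/A$. By Lemma~\ref{lem:hide}, the expected number of found points is at most
\[
\pi\sum_{i,j}\Bigl(\frac{2\E[n_j]}A+\beta_{ij}\Bigr)\le\frac kA+\frac{k'\bar\beta}2\le\frac{k'}{16}+\frac{k'\bar\beta}2 .
\]
Thus $\bar\beta\ge1/8$, and $T=\Omega(skL)$. Now \eqref{eq:goal} reads $T=\tilde\Omega(kBs^{1-1/z})$. Lemma~\ref{lem:basic} supplies the other terms of $F_z(1)$.
\end{proof}

The same proof with $R=\lfloor\alpha\rfloor+1$ shows that an $\alpha$-approximation for $k$-center needs $\Omega(skB)$ bits. For that objective, sending $k$ points from each site is optimal.

\subsection{$(1+\eps)$-Approximation}
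Let $C_1=17+2^{z+1}$, $\theta=16C_1\eps$ and $t=\lceil C_2B/\theta^2\rceil$, where $C_2$ is a large constant.

\begin{lemma}\label{lem:votes}
There is a constant $\pi_0>0$ such that, in the setting of Theorem~\ref{thm:lower}(c), if $t\le\pi_0s$ then a $(1+\eps)$-approximation requires $\tilde\Omega(kBt^{1/z}s^{1-1/z})$ bits.
\end{lemma}
\begin{proof}
Take $\pi=t/s$ and $R=\lceil(s/t)^{1/z}\rceil$. Use $A=2s$ labels, written $(i,\sigma)\in[s]\times\{\pm1\}$. Let $b=\lfloor B/4\rfloor$. A random choice gives a code $\mathcal F\subseteq\{\pm1\}^s$ of size $2^b$ whose pairwise inner products are at most $s/2$. Each block $j$ has an independent uniform codeword $f_j\in\mathcal F$. A far point of site $i$ in block $j$ has label $(i,\sigma)$, where $\sigma=f_j(i)$ with probability $(1+\theta)/2$. We say that it \emph{matches} a codeword $f$ if $\sigma=f(i)$.

\smallskip\noindent\emph{Extending the metric.}
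For each possible hub $c$ of each block, add $16t$ \emph{companions} of $c$ and a \emph{facility} $(c,f)$ for every $f\in\mathcal F$. Consider the points obtained from $c$ by adding some $g_{(i,f(i))}$ to a single coordinate. Let $\Gamma_{c,f}$ be the union of the balls of radius $1$ around them. The distance from $(c,f)$ to an original point $x$ of the block is $\min(2R,R+\dist(x,\Gamma_{c,f}))$. Its distance to each companion of $c$ is $R$. All other new distances are $2R$.

This is a metric, because all new distances lie in $[R,2R]$, and the distance to a new point is a $1$-Lipschitz function on the original points. The metric has fewer than $2^B$ points when $\xi$ is small. Since the labels are $2R$-separated, a far point in block $j$ is at distance $R$ from $(c_j,f)$ if it matches $f$, and at distance $2R$ otherwise.

Site $0$ holds the companions of each hub $c_j$, and it holds each hub with multiplicity greater than $2C_1k'tR^z$. If $k$ is odd, it also holds one more point with this multiplicity, at distance $2R$ from everything else.

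\smallskip\noindent\emph{A good solution reveals the codewords.}
For a block $j$ and a codeword $f$, sum $\sigma f(i)$ over the far points of the block. This sum has mean $\pi\theta\langle f,f_j\rangle$ and variance at most $t$. By Bernstein's inequality, it is within $\theta t/8$ of its mean except with probability $2e^{-\Omega(\theta^2t)}$. So for large $C_2$, the following holds in all blocks with probability $0.99$. There are at most $2t$ far points, and $f_j$ has at least $\theta t/8$ more matches than any other codeword. Assume this event.

The \emph{intended} solution consists of the heavy points and the facilities $(c_j,f_j)$. Its cost is at most $k'(s+2t(2R)^z+16tR^z)\le C_1k'tR^z$. So a $(1+\eps)$-approximate solution contains all the heavy points and at most $k'$ other centers. In each block where it has a facility of the form $(c_j,f)$, designate one such facility and call its codeword $\hat f_j$.

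Measure savings relative to the heavy points alone. A designated facility saves $(2^z-1)R^z(16t+\text{matches})\ge8t(2R)^z$. Once the designated facilities are present, any further center saves at most $s+(2t+1)(2R)^z\le4t(2R)^z$. The number of further centers is at most the number of blocks without a designated facility. Therefore each block in which $\hat f_j$ is missing or wrong loses at least $\theta tR^z/8$ against the intended solution. The total loss is at most $\eps C_1k'tR^z$, so there are at most $k'/2$ such blocks.

It follows that the average of $\Pr[\hat f_j=f_j]$ is at least $\frac12\cdot\frac23\cdot0.99\ge0.3$. Let $\Theta_j=(c,\omega,(f_{j'})_{j'\ne j})$. Since $\hat f_j$ is a function of $\Pi$ and $\Theta_j$, Fano's inequality gives
\begin{equation}\label{eq:fano}
\frac1{k'}\sum_jI(f_j;\Pi\mid\Theta_j)\ge0.3b-1 .
\end{equation}

\smallskip\noindent\emph{Hidden votes carry little information.}
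Fix $j$ and $\Theta_j$. Let $P_f$ be the law of $\Pi$ given $f_j=f$. Let $\bar P$ be its law when all signs in block $j$ are uniform. The probability of a transcript is a product of one factor per site, namely the probability that the site's input is consistent with it. Let $q_i^0$, $q_i^+$ and $q_i^-$ be the factor of site $i$ when its point in block $j$ is near, far with sign $+1$, and far with sign $-1$. Put
\[
\bar q_i=(1-\pi)q_i^0+\pi\frac{q_i^++q_i^-}2,\qquad
\zeta_i=\frac{\pi(q_i^+-q_i^-)}{2\bar q_i},\qquad
\mu_i=\frac{\pi(q_i^++q_i^-)}{2\bar q_i}.
\]
Then $P_f/\bar P=\prod_i(1+\theta f(i)\zeta_i)$, and $|\zeta_i|\le\mu_i\le1$.

Let $P_f^{(i)}$ be obtained from $P_f$ by making only the sign of site $i$ uniform. Then $P_f/P_f^{(i)}=1+\theta f(i)\zeta_i$. In nats, $\KL$ is at most the $\chi^2$-divergence, so
\[
\KL(P_f\|\bar P)=\sum_i\KL(P_f\|P_f^{(i)})\le\theta^2\sum_i\E_{P_f^{(i)}}[\mu_i^2].
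\]
Write $P_f^{(i)}=(1-\pi)P_\near+\pi P_\far$, where $P_\near=P^{ij}_\near$ and $P_\far$ is the average of $P^{ij}_{\ell,(i,\sigma)}$ over $\ell$ and $\sigma$. Then $\mu_i=\pi P_\far/P_f^{(i)}$. It has mean $\pi$ under $P_f^{(i)}$, and hence mean at most $2\pi$ under $P_\near$. Therefore
\[
\E_{P_f^{(i)}}[\mu_i^2]=\pi\,\E_{P_\far}[\mu_i]\le\pi\bigl(2\pi+\TV(P_\near,P_\far)\bigr).
\]
Mutual information is at most the average of $\KL(P_f\|\bar P)$. So by Lemma~\ref{lem:hide}, the left side of \eqref{eq:fano} is $O(\theta^2t(\pi+\bar\beta))=O(B(\pi+\bar\beta))$. For small $\pi_0$ this forces $\bar\beta=\Omega(1)$. Hence $T=\Omega(skL)$, and \eqref{eq:goal} gives the lemma.
\end{proof}

\section{Lower Bounds for Two Sites}\label{sec:two}
This section proves the bounds $\Omega(kB^2/\eps^2)$ and $\Omega(kB^2)$. Only two sites receive input, so the protocol is an ordinary two-party protocol whose output is determined by the transcript and the coins.

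\subsection{The Hard Instance}
One construction gives both bounds, with the following two settings of its parameters.
\begin{center}
\begin{tabular}{l|ccccc}
 & $p_0$ & $p_1$ & $p_2$ & $\gamma$ & $d$\\\hline
ratio $1+\eps$ & $1/2$ & $1/2+40\eps$ & $1/2+36\eps$ & $1/10$ & $2$\\
ratio $\alpha<2^z$ & small power of $1/2$ & $1-\gamma$ & $1/2+2\gamma$ & small constant & $3$
\end{tabular}
\end{center}
In the second row we first choose $\gamma\le1/10$ in terms of $\alpha$, and then $p_0$ in terms of $\gamma$. Let $K_i$ be the divergence, in nats, of $\mathrm{Bernoulli}(p_i)$ from $\mathrm{Bernoulli}(p_0)$. Let $\lambda=\ln\frac{p_1(1-p_0)}{p_0(1-p_1)}$. In both rows there is a constant $C_*$ such that
\begin{equation}\label{eq:params}
\lambda\le C_*,\qquad\lambda^2\le C_*K_1,\qquad2(1-\gamma)K_2\ge(1+2\gamma)K_1 .
\end{equation}
In the first row this holds because $\lambda=\Theta(\eps)$, $K_1=\Theta(\eps^2)$, and $K_2/K_1\to0.81$ as $\eps\to0$. In the second it holds because $K_2/K_1\to p_2/p_1$ as $p_0\to0$.

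Let $b=\lfloor B/2\rfloor$, $N=2^b$, $m=\lfloor(1-\gamma)\ln N/K_1\rfloor$ and $\delta=\gamma/10$. Thus $m=\Theta(B/\eps^2)$ in the first row and $m=\Theta(B)$ in the second. We take $\xi$ so small that every fixed polynomial in $k$, $m$ and $b$ appearing below is at most $N^{\delta/10}$.

There are $N$ \emph{facilities}, and $2m$ groups of $N$ \emph{clients} each. Independently for each group, each facility is made adjacent to a uniformly random set of $p_0N$ of its clients. A client and a facility are at distance $1$ if they are adjacent, and at distance $d$ otherwise. All other distances are $2$. This is a metric for $d\in\{2,3\}$.

Alice's input is a tuple in $\mathcal X=[N]^m$, which names one client in each of the first $m$ groups. Bob's input does the same for the other groups. Let $\mathcal X_f$ be the set of Alice's tuples with at least $p_1m$ clients adjacent to the facility $f$. Its density $p$ in $\mathcal X$ does not depend on $f$, and the standard binomial estimates give
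\begin{equation}\label{eq:p}
\Omega(e^{-mK_1}/m)\le p\le e^{-mK_1}=\Theta(N^{-1+\gamma}).
\end{equation}
In the \emph{planted distribution}, $f$ is a uniform facility and Alice's input $X$ is uniform in $\mathcal X_f$. Bob's input $X'$ is drawn in the same way from his groups, independently given $f$.

Call an input \emph{good} if every facility other than $f$ is adjacent to fewer than $2p_2m$ of its $2m$ clients. Over the random graph and input, this fails with probability at most $Ne^{-2mK_2}=O(N^{-2\gamma})$, by \eqref{eq:params}.

The next lemma says that learning $c_0mb$ bits about Alice's input can raise the likelihood of only a few facilities. We prove it in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
Let $c_0=\delta/(96C_*)$. With probability at least $0.99$ over the graph, the following holds for every distribution $\nu$ on $\mathcal X$ whose density relative to the uniform distribution is at most $N^{c_0m}$. At most $N^{1-4\delta}$ facilities $f$ satisfy $\nu(\mathcal X_f)\ge N^\delta p$.
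\end{lemma}

Fix a graph for which Lemma~\ref{lem:count} holds for both players, and for which a planted input is good with probability $1-O(N^{-2\gamma})$.

\subsection{Finding the Planted Facility}
\begin{lemma}\label{lem:find}
Suppose a private-coin protocol of length $T\le N^\delta$ outputs a facility $\hat f$ determined by its transcript. Let $I=I(X;\Pi\mid f)+I(X';\Pi\mid f)$, in bits, under the planted distribution. Then
\[
\Pr[\hat f=f]\le\frac{2(I+2)}{c_0mb}+O(N^{-\delta}).
\]
\end{lemma}
\begin{proof}
The probability of reaching a node $v$ of the binary protocol tree has the form $a_v(X)a'_v(X')$, where both factors are $1$ at the root. Let $\bar a_v$ be the mean of $a_v$ on a uniform input, and let $\E_f$ denote the mean over $\mathcal X_f$. Put $G=N^{c_0m}/2$. Call $X$ \emph{exposed} at $v$ if $a_v(X)>G\bar a_v$. Let $\tilde a_v$ equal $a_v$ on unexposed inputs and $0$ on exposed ones. Make the same definitions for Bob.

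\smallskip\noindent\emph{Exposure is unlikely.}
Since $\E_fa_v\le\bar a_v/p$, exposure of $X$ at $v$ implies
\[
\frac{\Pr[v\mid X,f]}{\Pr[v\mid f]}=\frac{a_v(X)}{\E_fa_v}>pG.
\]
Fix $X$ and $f$, and let $\mathcal E$ be the set of transcripts that pass through a node where $X$ is exposed. Summing over the first such nodes gives $\Pr[\mathcal E\mid f]\le1/(pG)$. So the divergence of the law of $\Pi$ given $(X,f)$ from its law given $f$ is at least $\Pr[\mathcal E\mid X,f]\log_2(pG)-1$. By \eqref{eq:p} we have $p\ge1/N$, and so $\log_2(pG)\ge c_0mb/2$. Average over $X$ and $f$, and do the same for Bob. The probability that either input is ever exposed is at most $2(I+2)/(c_0mb)$.

\smallskip\noindent\emph{Without exposure, the protocol misses $f$.}
Call $f$ \emph{significant} at $v$ if $\E_f\tilde a_v\ge N^\delta\bar a_v$, or if the same holds for Bob. Adding a constant in $[0,1]$ to $\tilde a_v/\bar a_v$ gives the density of a distribution $\nu$. This density is at most $G+1\le N^{c_0m}$, and $\nu(\mathcal X_f)\ge p\,\E_f\tilde a_v/\bar a_v$. By Lemma~\ref{lem:count}, at most $2N^{1-4\delta}$ facilities are significant at $v$. None is significant at the root.

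For a node $u$, let $\mathcal S_u$ be the set of facilities that are not significant at $u$, but are significant at a child of $u$ or, if $u$ is a leaf, are output there. Then $|\mathcal S_u|\le4N^{1-4\delta}$. If $\hat f=f$ and no input is ever exposed, the protocol reaches some node $u$ with $f\in\mathcal S_u$ and with both inputs unexposed. For a given $f\in\mathcal S_u$, this has probability $\E_f\tilde a_u\cdot\E_f\tilde a'_u\le N^{2\delta}\bar a_u\bar a'_u$. The product $\bar a_u\bar a'_u$ is the probability of reaching $u$ on uniform inputs, so these products sum to at most $T+1$. The total probability is at most
\[
\sum_u\frac{|\mathcal S_u|}N\,N^{2\delta}\,\bar a_u\bar a'_u\le4(T+1)N^{-2\delta}=O(N^{-\delta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) and (c)]
In the first row of parameters, write $\alpha=1+\eps$. Take $k$ copies of the metric at mutual distance $3mk\cdot6^z$, with independent planted inputs $(f_j,X_j,X'_j)$. There are $k(2m+1)N\le2^B$ points. An $\alpha$-approximate solution has exactly one center in each copy. With probability $0.99$, all $k$ inputs are good.

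Divide all costs by $2m$. In a good copy, the planted facility costs at most $c_1$ and any other center costs at least $c_2$, where
\[
c_1=p_1+(1-p_1)d^z,\qquad c_2=\min\Bigl(p_2+(1-p_2)d^z,\ 2^z\bigl(1-\tfrac1{2m}\bigr)\Bigr).
\]
The second expression in $c_2$ covers the case of a client as the center. So an $\alpha$-approximation misses the planted facility in at most a fraction $(\alpha-1)c_1/(c_2-c_1)$ of the copies. In the first row, $c_1\le2^z$ and $c_2-c_1=4\eps(2^z-1)$, so this fraction is at most $1/2$. In the second row, $c_1\to1$ and $c_2\to2^z$ as $\gamma\to0$ and $m\to\infty$, because $(1+3^z)/2\ge2^z$. So the fraction is bounded away from $1$ for small $\gamma$. In both rows, the center $\hat f_j$ chosen in copy $j$ satisfies
\begin{equation}\label{eq:success}
\frac1k\sum_j\Pr[\hat f_j=f_j]=\Omega(1).
\end{equation}

Let $T$ be the length of the protocol. We may assume $T\le N^\delta$, since $N^\delta\ge kmb$. Given the coins $\omega$ and all the planted facilities, the $2k$ tuples are independent. Hence
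\[
\sum_j\bigl(I(X_j;\Pi\mid f_1,\dots,f_k,\omega)+I(X'_j;\Pi\mid f_1,\dots,f_k,\omega)\bigr)\le T .
\]
Fixing $\omega$ and $(f_{j'})_{j'\ne j}$ gives a private-coin protocol for copy $j$, in which the players sample their other tuples privately. Apply Lemma~\ref{lem:find} to each of these protocols and average. The left side of \eqref{eq:success} is then at most $2(T/k+2)/(c_0mb)+O(N^{-\delta})$. Therefore $T=\Omega(kmb)$.

The second row gives $\Omega(kB^2)$, which is (b). The first row gives $\Omega(kBt)$ for $t=\Theta(B/\eps^2)$. This dominates $kBt^{1/z}s^{1-1/z}$ when $s=O(t)$, and Lemma~\ref{lem:votes} supplies that term for larger $s$. Together with Lemma~\ref{lem:basic}, this proves (c).
\end{proof}

\begin{thebibliography}{GMMMO03}
\small
\bibitem[AJP10]{AJP10} A. Andoni, T. S. Jayram, and M. P\u{a}tra\c{s}cu. Lower bounds for edit distance and product metrics via Poincar\'e-type inequalities. SODA, 2010.
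\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer, and K. Onak. Streaming algorithms via precision sampling. FOCS, 2011.
\bibitem[BEL13]{BEL13} M.-F. Balcan, S. Ehrlich, and Y. Liang. Distributed $k$-means and $k$-median clustering on general topologies. NeurIPS, 2013.
\bibitem[BEOPV13]{BEOPV13} M. Braverman, F. Ellen, R. Oshman, T. Pitassi, and V. Vaikuntanathan. Tight bounds for set disjointness in the message passing model. FOCS, 2013. arXiv:1305.4696.
\bibitem[BJKS04]{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. J. Comput. Syst. Sci., 2004.
\bibitem[BR11]{BR11} M. Braverman and A. Rao. Information equals amortized communication. FOCS, 2011.
\bibitem[Bro97]{Bro97} A. Broder. On the resemblance and containment of documents. Compression and Complexity of Sequences, 1997.
\bibitem[CSS21]{CSS21} V. Cohen-Addad, D. Saulpic, and C. Schwiegelshohn. A new coreset framework for clustering. STOC, 2021.
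\bibitem[CSWZ16]{CSWZ16} J. Chen, H. Sun, D. P. Woodruff, and Q. Zhang. Communication-optimal distributed clustering. NeurIPS, 2016.
\bibitem[CWWZ26]{CWWZ26} V. Cohen-Addad, L. Wang, D. P. Woodruff, and S. Zhou. Distributed algorithms for Euclidean clustering. arXiv:2603.08615, 2026.
\bibitem[DLT07]{DLT07} N. Duffield, C. Lund, and M. Thorup. Priority sampling for estimation of arbitrary subset sums. J. ACM, 2007.
\bibitem[EIM11]{EIM11} A. Ene, S. Im, and B. Moseley. Fast clustering using MapReduce. KDD, 2011.
\bibitem[FL11]{FL11} D. Feldman and M. Langberg. A unified framework for approximating and clustering data. STOC, 2011.
\bibitem[GKLR21]{GKLR21} S. Garg, P. K. Kothari, P. Liu, and R. Raz. Memory-sample lower bounds for learning parity with noise. RANDOM, 2021.
\bibitem[GLZ17]{GLZ17} S. Guha, Y. Li, and Q. Zhang. Distributed partial clustering. SPAA, 2017.
\bibitem[GMMMO03]{GMMMO03} S. Guha, A. Meyerson, N. Mishra, R. Motwani, and L. O'Callaghan. Clustering data streams: theory and practice. IEEE Trans. Knowl. Data Eng., 2003.
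\bibitem[JP83]{JP83} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. Ann. Statist., 1983.
\bibitem[LPN26]{LPN26} An optimal memory lower bound for learning parity with noise. Preprint, arXiv:2612.49123.
\bibitem[LR99]{LR99} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. J. ACM, 1999.
\bibitem[MP03]{MP03} R. Mettu and C. G. Plaxton. The online median problem. SIAM J. Comput., 2003.
\bibitem[MP04]{MP04} R. Mettu and C. G. Plaxton. Optimal time bounds for approximate clustering. Machine Learning, 2004.
\bibitem[New91]{New91} I. Newman. Private vs.\ common random bits in communication complexity. Inf. Process. Lett., 1991.
\bibitem[PVZ16]{PVZ16} J. Phillips, E. Verbin, and Q. Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. SIAM J. Comput., 2016.
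\bibitem[Raz17]{Raz17} R. Raz. A time-space lower bound for a large class of learning problems. FOCS, 2017.
\end{thebibliography}

\appendix
\section{Proof of the Counting Lemma}\label{app:count}
There are too many distributions $\nu$ for a union bound. We therefore replace $\nu$ by a short list of samples from it, and take the union bound over lists.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $n_0=\lceil10/(N^\delta p)\rceil$. By \eqref{eq:p},
\begin{equation}\label{eq:n0}
n_0e^{-mK_1}\le N^{-\delta/2},\qquad n_0mb\le N^{1-\gamma}.
\end{equation}
Call $f$ \emph{popular} for a list $\mathbf X\in\mathcal X^{n_0}$ if at least $10$ entries of the list lie in $\mathcal X_f$. Let $\beta(\mathbf X)$ be the probability that a facility with freshly drawn adjacencies is popular. This number depends on the list only.

The facilities are independent, and a binomial variable $Z$ satisfies $\Pr[Z\ge y]\le2^{-y}$ for $y\ge6\E Z$. There are $2^{n_0mb}$ lists. So with probability at least $1-2^{-10}$ over the graph, every list has at most
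\begin{equation}\label{eq:popular}
6N\beta(\mathbf X)+n_0mb+10
\end{equation}
popular facilities. Fix such a graph, and let $\nu$ be as in the lemma. Draw $\mathbf X\sim\nu^{n_0}$. If $\nu(\mathcal X_f)\ge N^\delta p$, the number of entries in $\mathcal X_f$ is binomial with mean at least $10$. Hence $f$ is popular with probability at least $1/2$. The number of such $f$ is therefore at most twice the expectation of \eqref{eq:popular}. It remains to bound $\E\beta(\mathbf X)$.

Fix ten tuples $X^1,\dots,X^{10}$. Let $n_v$ be the number of them that contain the client $v$, and let $\ov(X,X')$ be the number of clients shared by two tuples. Put $\Psi(y)=\ln(1-p_0+p_0e^y)$. Then $\lambda p_1-\Psi(\lambda)=K_1$. Also $\Psi(0)=0$ and $\Psi''\le1/4$, so
\[
\Psi(j\lambda)\le j\Psi(\lambda)+\binom j2\frac{\lambda^2}4\qquad\text{for all integers }j\ge0 .
\]
The adjacency indicators of a fresh facility $f$ are negatively associated~\cite{JP83}. So the mean of a product of increasing positive functions of distinct indicators is at most the product of the means. The exponential Markov inequality now gives
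\[
\Pr[X^1,\dots,X^{10}\in\mathcal X_f]\le\exp\Bigl(-10\lambda p_1m+\sum_v\Psi(n_v\lambda)\Bigr)
\le\exp\Bigl(-10mK_1+\frac{\lambda^2}4\sum_{i<i'}\ov(X^i,X^{i'})\Bigr).
\]
The last sum has $45$ terms. Take a union bound over the choices of ten entries, and use convexity of the exponential together with \eqref{eq:n0}. This yields
\[
\E\beta(\mathbf X)\le N^{-5\delta}\,\E_{X,X'\sim\nu}\exp\bigl(12\lambda^2\ov(X,X')\bigr),
\]
where $X$ and $X'$ are independent.

For a fixed $X'$ and an integer $j\ge4c_0m$, the density bound on $\nu$ and $m\le N^{1/2}$ give
\[
\Pr_{X\sim\nu}[\ov(X,X')\ge j]\le N^{c_0m}\,m^jN^{-j}\le N^{-j/4}.
\]
By \eqref{eq:params}, $\lambda\le C_*$ and $\lambda^2m\le C_*\ln N$. Therefore
\[
\E\exp\bigl(12\lambda^2\ov(X,X')\bigr)\le e^{48\lambda^2c_0m}+\sum_{j\ge1}\bigl(e^{12C_*^2}N^{-1/4}\bigr)^j\le N^{\delta/2}+1 .
\]
So $\E\beta(\mathbf X)\le2N^{-4.5\delta}$. By \eqref{eq:n0} and $\gamma=10\delta$, twice the expectation of \eqref{eq:popular} is $O(N^{1-4.5\delta})$. This is at most $N^{1-4\delta}$ for large $N$.
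\end{proof}

\end{document}
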